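\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem*{known}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Covering the central subspace without a coverage condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

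\begin{abstract}
The order $2$ test function method (TF2) of Portier and Delyon estimates the central subspace (CS) from the single matrix $\E[ZZ^T\psi(Y)]$. It is known to reach the whole CS under a coverage condition on the regression. We show that this condition can be removed. For an arbitrary regression, and in any elliptical family with an analytic generator (normal, Student, Laplace, \dots), TF2 is exhaustive for almost every location and scatter of the predictor, with $\psi$ taken in an explicit one-parameter family. For normal predictors almost every location is enough. Hence, after a small random shift of the mean, the index space of every Gaussian multi-index model is recovered by one eigendecomposition from a sample of size linear in the dimension. Counterexamples delimit these results. A localized version of TF2 is exhaustive for every elliptical distribution with a positive density, without knowledge of the generator.

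\bigskip
\noindent\textbf{AMS 2020 subject classifications:} Primary 62G08; secondary 62H12, 53C40.

\noindent\textbf{Key words:} Sufficient dimension reduction; Central subspace; Exhaustive estimation; Multi-index model; Vanishing Hessian.
\end{abstract}

\maketitle

\section{Introduction}

Sufficient dimension reduction replaces a predictor $X\in\R^p$ by a few linear combinations that retain all its information about a real response $Y$. A subspace is a \textit{dimension reduction subspace} (DRS) if $Y$ and $X$ are independent given the projection of $X$ on it [\citet{li1991}]. The smallest DRS, when there is one, is the \textit{central subspace} (CS) [\citet{cook1998}]. The analogous object for $\E[Y|X]$ is the \textit{central mean subspace} (CMS) [\citet{cook2002}]. We write
\begin{equation}\label{design}
X=\mu+\Sigma^{1/2}Z,\qquad \E[Z]=0,\quad \var(Z)=I.
\end{equation}
We denote by $E_0$ the CS, by $d$ its dimension, and by $E_c=\Sigma^{1/2}E_0$ the standardized CS. The orthogonal projection on $E_c$ is $P_c$, and $Q_c=I-P_c$. Throughout, $1\le d<p$.

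Inverse regression methods read $E_c$ from low order moments of $Z$ given $Y$. Examples are SIR [\citet{li1991}], SAVE [\citet{cook1991}] and principal Hessian directions [\citet{li1992}]. The \textit{order $2$ test function} method (TF2) of \citet{portier2011} uses one transformation $\psi$ of the response and one matrix. Set
\[
M_\psi=\E[ZZ^T\psi(Y)],\qquad \lambda^*_\psi=\frac{\E[\|Q_cZ\|^2\psi(Y)]}{p-d},\qquad E_\psi=\spann(M_\psi-\lambda_\psi^*I),
\]
where $\spann$ is the column space. The inclusion $E_\psi\subset E_c$ holds under a condition on the predictor, which is met by every spherical $Z$.

\begin{assumption}[Linearity and diagonal conditional variance]\label{dcv}
Almost surely, $\E[Q_cZ|P_cZ]=0$ and $\var(Z|P_cZ)$ is a multiple of $Q_c$.
\end{assumption}

The method is \textit{exhaustive} when $E_\psi=E_c$. For this, a condition on the regression is added.

\begin{assumption}[Coverage]\label{cover}
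For every unit vector $\eta\in E_c$, the variables $\E[(\eta^TZ)^2|Y]$ and $\E[\|Q_cZ\|^2|Y]/(p-d)$ differ with positive probability.
\end{assumption}

\begin{known}[\citealp{portier2011}, Theorem 4.3]
Under Assumptions \ref{dcv} and \ref{cover}, every countable total family in $L_1(\E[\|Z\|^2|Y=y]P_Y(\dd y))$ has a finite linear combination $\psi$ such that $E_\psi=E_c$.
\end{known}

Conditions like Assumption \ref{cover} are standard for order $2$ methods. They are used for contour regression [\citet{li2005}] and for directional regression [\citet{li2007}]. In recent work on multi-index models they take the form of a full rank hypothesis on a matrix of the same type as $M_\psi$ [\citet[Section 3.3]{bruna2025}, \citet{zhang2025}]. Methods that avoid them are heavier. Some rely on local smoothing [\citet{xia2007}, \citet{yin2011}]. Others integrate over a continuum of transforms and need the score of the density of $X$ [\citet{zhu2006}]. Others again use tensors of higher order in several rounds, for normal [\citet{damian2025}] or spherical [\citet{latourelle2026}] predictors. For $X\sim\mathcal N(0,I)$, \citet{damian2025} show that low degree polynomial methods need about $p^{k^*/2}$ observations, where the exponent $k^*$ depends on the regression and can be arbitrarily large.

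The work closest to ours is \citet{cornacchia2025}. They prove that, after a random shift of the mean of a normal predictor, single-index models have a nonzero first Hermite coefficient and are learnable from a nearly linear number of observations. They observe that their estimate extends to each fixed direction of a multi-index model, and they leave the recovery of the whole index space as an open question. The difficulty is that the missed direction may depend on the shift. A matrix can be singular at every value of a parameter without having a fixed kernel, and for Hessians this has been known since \citet{gordan1876}.

In this paper the conditional law of $Y$ given $X$ is fixed and arbitrary, and Assumption \ref{cover} is never made. The distribution of $X$ is elliptical, which is the only case where the linearity condition holds for every subspace [\citet{eaton1986}]. We obtain three results.
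\begin{itemize}
\item If the generator is analytic, TF2 is exhaustive for almost every $(\mu,\Sigma)$ (Theorem \ref{main}).
\item If $X$ is normal, TF2 is exhaustive for every $\Sigma$ and almost every $\mu$ (Theorem \ref{location}). After a random shift, $O(p)$ observations then recover the CS (Corollary \ref{sample}). This answers the above question as regards the index space.
\item A localized TF2 is exhaustive for every $(\mu,\Sigma)$ and every positive generator, which need not be known (Theorem \ref{local}).
\end{itemize}
Section \ref{s2} shows that one test function carries the whole CS. Section \ref{s3} expresses the TF2 matrix as a derivative with respect to $\Sigma$ or $\mu$. The three results are proved in Section \ref{s4}, and Section \ref{s5} shows by counterexamples why their hypotheses are there. The key step is that the kernel of these derivatives cannot move with the parameter. It is proved in the appendix.

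\section{The central subspace as a central mean subspace}\label{s2}

Let $\rho(x,\dd y)$ be the conditional law of $Y$ given $X=x$, defined for all $x\in\R^p$. For a bounded measurable $\psi$, put $g_\psi(x)=\int\psi(y)\rho(x,\dd y)$. For $g\in L_\infty(\R^p)$, define the subspace
\[
N(g)=\{v\in\R^p:\ g(\cdot+sv)=g\ \text{a.e., for every }s\in\R\}.
\]
Suppose that $X$ has an a.e.\ positive density. Then a subspace $E$ is a DRS if and only if each $g_\psi$ is a.e.\ a function of the projection on $E$, that is, $E^\perp\subset N(g_\psi)$. So the CS exists, does not depend on the density of $X$, and satisfies
\begin{equation}\label{cs}
E_0^\perp=\bigcap_\psi N(g_\psi).
\end{equation}
Likewise, $N(g_\psi)^\perp$ is the CMS of $\psi(Y)$.

We denote by $\spec(g)$ the support of the tempered distribution $\widehat g$. We shall use Wiener's theorem [\citet[Theorem 9.3]{rudin1991}]: if $g\in L_\infty$, $\kappa\in L_1$ and $g*\kappa=0$, then $\widehat\kappa$ vanishes on $\spec(g)$.

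\begin{lemma}\label{spectrum}
For every $g\in L_\infty(\R^p)$, we have $N(g)=\spec(g)^\perp$.
\end{lemma}
\begin{proof}
If $v\in N(g)$, then $(v^T\xi)\widehat g=0$, so that $\spec(g)\subset v^\perp$. Conversely, assume this inclusion and let $u=g*\chi$, where $\widehat\chi$ is smooth with compact support. The distribution $\widehat u$ has finite order and is supported in $v^\perp$. Hence it is annihilated by a power of $v^T\xi$, and $u$ is a polynomial on each line parallel to $v$. Since $u$ is bounded, $v\in N(u)$. Letting $\chi$ run through an approximate identity gives $v\in N(g)$.
\end{proof}

\begin{definition}
A bounded measurable $\psi$ is called faithful if $N(g_\psi)=E_0^\perp$, that is, if the CMS of $\psi(Y)$ is the CS of $Y$.
\end{definition}

\begin{theorem}\label{faithful}
For all but countably many $s\in\R$, the function $\psi_s(y)=\exp(s\arctan y)$ is faithful.
\end{theorem}
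\begin{proof}
By (\ref{cs}) and Lemma \ref{spectrum}, $E_0$ has a basis made of points of $\bigcup_\psi\spec(g_\psi)$. It is enough to show that each such point $\xi$ lies in $\spec(g_{\psi_s})$ for all but countably many $s$. If this fails, there is one ball $B$ centered at $\xi$ on which $\widehat{g_{\psi_s}}$ vanishes for uncountably many $s$. For $\chi\in C_c^\infty(B)$, consider the finite complex measure $m(\dd y)=\int\widehat\chi(x)\rho(x,\dd y)\,\dd x$. It satisfies $\langle\widehat{g_\psi},\chi\rangle=\int\psi\,\dd m$ for every bounded $\psi$. The entire function $s\mapsto\int\psi_s\,\dd m$ has uncountably many zeros, so it is zero. Thus $m$ annihilates all polynomials in $\arctan y$, and $m=0$. Every $\widehat{g_\psi}$ therefore vanishes on $B$, which contradicts the choice of $\xi$.
\end{proof}

\begin{remark}
\citet{zhu2006} and \citet{yin2011} obtain the CS as the sum of the CMS of a family of transformations. Theorem \ref{faithful} reduces the family to one function. This uses the full support of $X$. If $X$ is uniform on a ball, $Y\in\{1,2,3\}$ and $\P(Y=j|X)=1/3+cX_j$ for $j=1,2$, with $c>0$ small, then $d=2$ while every $\E[\psi(Y)|X]$ is affine.
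\end{remark}

For a spherical $Z$, the matrix $M_\psi$ only sees the even part of $g_\psi$ about $\mu$. We write $g^\mu(x)=(g(\mu+x)+g(\mu-x))/2$.

\begin{lemma}\label{even}
Let $g\in L_\infty(\R^p)$. Then $N(g^\mu)=N(g)$ for every $\mu$ outside a countable union of hyperplanes.
\end{lemma}
\begin{proof}
Clearly $N(g)\subset N(g^\mu)$. Let $\xi\in\spec(g)$ be nonzero, and suppose that $\xi$ belongs neither to $\spec(g^\mu)$ nor to $\spec(g^{\mu'})$. For $\eta$ near $\xi$, both $e^{2i\mu^T\eta}\widehat g(\eta)$ and $e^{2i\mu'^T\eta}\widehat g(\eta)$ are then equal to $-\widehat g(-\eta)$. As $\xi\in\spec(g)$, this forces $(\mu-\mu')^T\xi\in\pi\mathbb Z$. So $\xi\in\spec(g^\mu)$ unless $\mu$ lies in a countable family of parallel hyperplanes. We apply this to a basis of $N(g)^\perp$ chosen in $\spec(g)$, and conclude with Lemma \ref{spectrum}.
\end{proof}

\section{The test function matrix as a derivative}\label{s3}

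\subsection{Derivative in the scatter}
Our main theorem is stated for the following class.

\begin{assumption}[Analytic generator]\label{analytic}
The vector $Z$ has density $f(\|z\|^2)$, and $\E\|Z\|^{2+\delta}<\infty$ for some $\delta\in(0,1)$. For some $\theta\in(0,1)$, the function $f$ extends holomorphically to the union of the discs $|\zeta-u|<\theta u$, $u>0$, and
\[
\int_{\R^p}\|z\|^2f^*(\|z\|^2)\,\dd z<\infty,\qquad\text{where } f^*(u)=\sup_{|\zeta-u|<\theta u}|f(\zeta)|.
\]
\end{assumption}

The zeros of $f$ are isolated, so such a density is a.e.\ positive.

\begin{remark}
Let $Z=SG$ be a normal scale mixture: $G\sim\mathcal N(0,I)$, and $S>0$ is independent of $G$ with $\E S^2=1$. Then $f(u)=\E[(2\pi S^2)^{-p/2}e^{-u/(2S^2)}]$ and $f^*(u)\le f((1-\theta)u)$. Hence Assumption \ref{analytic} holds as soon as $S$ has a moment of order larger than $2$. This includes the normal law, the Laplace law, and every Student law with finite variance. The generators $cu^ae^{-bu^\beta}$, with $b,\beta>0$ and $a>-p/2$, also qualify when $\theta$ is small.
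\end{remark}

As in Stein's lemma for elliptical laws [\citet{landsman2008}], put $f_1(u)=\frac12\int_u^\infty f$ and $k(z)=f_1(\|z\|^2)$. Since $\nabla k(z)=-zf(\|z\|^2)$, an integration by parts gives
\begin{equation}\label{moments}
\int\|z\|^ak(z)\,\dd z=\frac{\E\|Z\|^{2+a}}{p+a},\qquad |a|\le\delta.
\end{equation}
In particular, $k$ is the density of a spherical vector $W$. On the cone $\mathcal P$ of positive definite matrices we define, for $g\in L_\infty$,
\[
\Phi_g(\Sigma)=\E[g(\Sigma^{1/2}W)]=\int g\,k_\Sigma,\qquad k_\Sigma(x)=(\det\Sigma)^{-1/2}f_1(x^T\Sigma^{-1}x).
\]
By sphericity, every invertible matrix $B$ satisfies
\begin{equation}\label{equiv}
\Phi_g(B\Sigma B^T)=\Phi_{g\circ B}(\Sigma).
\end{equation}
Let $\Gamma_g$ be the gradient of $\Phi_g$, that is, the symmetric matrix such that $\dd\Phi_g[D]=\tr(\Gamma_gD)$. With $a\odot b=(ab^T+ba^T)/2$, we also set
\[
T_\Sigma(a,b,c,e)=\dd^2\Phi_g(\Sigma)[a\odot b,c\odot e]=a^T\,\dd\Gamma_g(\Sigma)[c\odot e]\,b.
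\]

\begin{lemma}\label{scatter}
Under Assumption \ref{analytic}, the function $\Phi_g$ is real-analytic on $\mathcal P$. The form $T_\Sigma$ is symmetric in its four arguments and, for a constant $C$ that does not depend on $\Sigma$,
\begin{equation}\label{bound}
|T_\Sigma(a_1,a_2,a_3,a_4)|\le C\prod_{i=1}^4\|\Sigma^{-1/2}a_i\|.
\end{equation}
Moreover,
\begin{equation}\label{grad}
2\Sigma^{1/2}\Gamma_g(\Sigma)\Sigma^{1/2}=\E[ZZ^Tg(\Sigma^{1/2}Z)]-\Phi_g(\Sigma)I.
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{equiv}) we may work at $\Sigma=I$, provided that $C$ depends on $g$ only through $\|g\|_\infty$. The formula $f_1(\zeta)=\frac\zeta2\int_1^\infty f(r\zeta)\,\dd r$ extends $f_1$ holomorphically, and $|f_1(\zeta)|\le\int_u^\infty f^*$ when $|\zeta-u|<\theta u$. If $\Sigma$ is complex symmetric and close enough to $I$, then $\|\Sigma^{-1}-I\|<\theta$, and so
\[
|k_\Sigma(x)|\le2\int_{\|x\|^2}^\infty f^*(r)\,\dd r.
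\]
The right-hand side is integrable over $\R^p$, by Fubini's theorem and Assumption \ref{analytic}. Hence $\Phi_g$ is holomorphic near $I$ and may be differentiated under the integral sign. Cauchy's inequalities give (\ref{bound}).

The Fourier transform of $k_\Sigma$ has the form $\chi(\xi^T\Sigma\xi)$, and by the above $\chi$ is smooth on $(0,\infty)$. At $\Sigma=I$, the integrable function $\dd^2k_\Sigma[a\odot b,c\odot e]$ therefore has Fourier transform
\[
\chi''(\|\xi\|^2)(a^T\xi)(b^T\xi)(c^T\xi)(e^T\xi),\qquad\xi\ne0.
\]
This expression is symmetric in $(a,b,c,e)$, and so is $T_I$. Finally, at $\Sigma=I$ we have $2\,\dd k_\Sigma[D](x)=x^TDx\,f(\|x\|^2)-\tr(D)k(x)$, which is (\ref{grad}).
\end{proof}

The next lemma identifies the directions that are missed at every $\Sigma$.

\begin{lemma}\label{common}
Let Assumption \ref{analytic} hold, and let $g\in L_\infty$ be even. Then $N(g)\subset\bigcap_{\Sigma\in\mathcal P}\ker\Gamma_g(\Sigma)$. Equality holds if $0$ is a Lebesgue point of $g$.
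\end{lemma}
\begin{proof}
For $a,v\in\R^p$, put $B_s=I+sva^T$. As long as $B_s$ is invertible, (\ref{equiv}) gives
\begin{equation}\label{shear}
\frac{\dd}{\dd s}\Phi_{g\circ B_s}(\Sigma)=2a^T\Sigma B_s^T\,\Gamma_g(B_s\Sigma B_s^T)\,v.
\end{equation}
If $v\in N(g)$, then $g\circ B_s=g$ a.e. Taking $s=0$ and letting $a$ vary, we get $\Gamma_g(\Sigma)v=0$.

Conversely, suppose that $\Gamma_g(\Sigma)v=0$ for all $\Sigma$. Fix a nonzero $a\perp v$, so that $B_s$ is invertible for every $s$, and put $h=g\circ B_s-g$. By (\ref{shear}), $\Phi_h\equiv0$. The function $h$ is even and bounded. Since $0$ is a Lebesgue point of $g$, the mean of $|h|$ on the ball $B(0,r)$ tends to $0$ with $r$. We claim that $h=0$.

Fix an invertible matrix $A$, and let $m(t)$ be the mean of $h(e^tAu)$ over the unit sphere. Then $m\in L_\infty(\R)$, and $\int_{t-1}^t|m|\to0$ as $t\to-\infty$. Consequently, $m*\chi(t)\to0$ as $t\to-\infty$ for every $\chi\in L_1(\R)$. If $\nu$ is the density of $-\log\|W\|$, then
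\[
m*\nu(t)=\Phi_h(e^{2t}AA^T)=0.
\]
By (\ref{moments}), $\widehat\nu$ is holomorphic in a strip around $\R$, so its real zeros are isolated. By Wiener's theorem, $\spec(m)$ is discrete. Suppose that $\tau\in\spec(m)$. There is a Schwartz function $\chi$ such that $\spec(m*\chi)=\{\tau\}$. Being bounded, $m*\chi$ equals $ce^{i\tau t}$ with $c\ne0$, and this does not tend to $0$ at $-\infty$. Hence $\spec(m)$ is empty and $m=0$.

As $A$ is arbitrary, it follows that $\int h(x)e^{-x^TDx}\dd x=0$ for every $D\in\mathcal P$. Differentiating at $D=I$ shows that the moments of even order of $h(x)e^{-\|x\|^2}$ vanish. Those of odd order vanish by parity. So $h=0$, as claimed.

We have shown that, for each $s$, $g(x+s(a^Tx)v)=g(x)$ for a.e.\ $x$. By Fubini's theorem, $g$ is a.e.\ constant on almost every line parallel to $v$, that is, $v\in N(g)$.
\end{proof}

We apply these lemmas to $g=g_\psi^\mu$. By (\ref{grad}), the matrix $M_\psi-\Phi_g(\Sigma)I$ equals $2\Sigma^{1/2}\Gamma_g(\Sigma)\Sigma^{1/2}$. By Lemma \ref{common}, it vanishes on $\Sigma^{-1/2}E_0^\perp=E_c^\perp$. Therefore $\Phi_g(\Sigma)=\lambda_\psi^*$, and
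\begin{equation}\label{key}
M_\psi-\lambda_\psi^*I=2\Sigma^{1/2}\,\Gamma_{g_\psi^\mu}(\Sigma)\,\Sigma^{1/2}.
\end{equation}

\subsection{Derivative in the location}
Let $Z=SG$ be a normal scale mixture with $\E S^4<\infty$. Let $\varphi_s$ be the density of $\mathcal N(0,s^2I)$, $\varphi=\varphi_1$, and $\kappa=\E[S^4\varphi_S]$.

\begin{lemma}\label{hessian}
Let $g\in L_\infty$ and $F=g*\kappa$. Then $F$ and $\nabla^2F$ are bounded, and $N(F)=N(g)$. If $g=g_\psi\circ\Sigma^{1/2}$, then
\begin{equation}\label{key2}
M_\psi-\lambda_\psi^*I=\nabla^2F(\Sigma^{-1/2}\mu).
\end{equation}
Finally, $F$ extends to an entire function on $\C^p$ if
\begin{equation}\label{entire}
\E[S^4\exp(c/S^2)]<\infty\quad\text{for every }c>0.
\end{equation}
\end{lemma}
\begin{proof}
Differentiating $\varphi_S$ twice gives $\nabla^2F(x)=\E[(ZZ^T-S^2I)g(x+Z)]$, which is bounded. Since $\widehat\kappa>0$, Wiener's theorem applied to $g(\cdot+sv)-g$ shows that $N(F)=N(g)$. For $g=g_\psi\circ\Sigma^{1/2}$, the matrix $\nabla^2F(\Sigma^{-1/2}\mu)$ differs from $M_\psi$ by a multiple of $I$ and vanishes on $E_c^\perp$. This is (\ref{key2}). The last statement follows from $|\varphi_S(x+iy)|=\varphi_S(x)\exp(\|y\|^2/(2S^2))$.
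\end{proof}

\section{Covering the central subspace}\label{s4}

In this section the regression $\rho$ is arbitrary. A faithful $\psi$ is always available by Theorem \ref{faithful}.

\subsection{Almost every location and scatter}
Our main result follows. Its proof uses Proposition \ref{rigidscatter} of the appendix.

\begin{theorem}\label{main}
Assume that $Z$ satisfies Assumption \ref{analytic} and that $\psi$ is faithful. Then, for almost every $\mu\in\R^p$, we have
\[
E_\psi=E_c
\]
for all $\Sigma\in\mathcal P$ outside the zero set of a nonzero real-analytic function. In particular, the pairs $(\mu,\Sigma)$ for which $E_\psi=E_c$ form an open set whose complement has Lebesgue measure zero. For these pairs, the conclusion of the theorem of Portier and Delyon holds.
\end{theorem}
\begin{proof}
Let $\mu$ be a Lebesgue point of $g_\psi$ that lies outside the hyperplanes of Lemma \ref{even}. Almost every $\mu$ has these properties. Put $g=g_\psi^\mu$. Then $0$ is a Lebesgue point of $g$, and $N(g)=N(g_\psi)=E_0^\perp$.

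By Lemma \ref{scatter}, Proposition \ref{rigidscatter} applies to $\Phi_g$. It provides a subspace $\mathcal K$ contained in every $\ker\Gamma_g(\Sigma)$, with equality outside the zero set of a nonzero analytic function. Thus $\mathcal K=\bigcap_\Sigma\ker\Gamma_g(\Sigma)$, and Lemma \ref{common} gives $\mathcal K=E_0^\perp$. Outside this zero set we have $\spann\Gamma_g(\Sigma)=E_0$, and (\ref{key}) yields $E_\psi=\Sigma^{1/2}E_0=E_c$.

By (\ref{grad}), $M_\psi-\lambda_\psi^*I$ is the integral of $g_\psi(\mu+\Sigma^{1/2}z)$ against a fixed integrable function of $z$. So it is continuous in $(\mu,\Sigma)$. Its rank is at most $d$, and the set where the rank equals $d$ is open. The complement is a null set by Fubini's theorem.

Lastly, for every $\psi'$ we have $E_{\psi'}\subset E_c$ and $\|M_{\psi'}-\lambda^*_{\psi'}I\|\le2\E[\|Z\|^2|\psi'(Y)|]$. By linearity, every $\psi'$ close enough to $\psi$ in $L_1(\E[\|Z\|^2|Y=y]P_Y(\dd y))$ also gives rank $d$. A total family has such a finite linear combination.
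\end{proof}

\begin{remark}
The theorem does not say that Assumption \ref{cover} holds almost everywhere, and this would be false. For a binary $Y$, Assumption \ref{cover} requires $M_\psi-\lambda_\psi^*I$ to be definite on $E_c$, where $\psi(y)=y$. Take $X\sim\mathcal N(\mu,I)$ and $\P(Y=1|X)=\frac12+\frac14(\cos X_1+\cos X_2)$. The matrix is then proportional to $\diag(\cos\mu_1,\cos\mu_2,0,\dots,0)$. It is indefinite whenever $\cos\mu_1\cos\mu_2<0$.
\end{remark}

\subsection{Almost every location}
For normal predictors the scatter does not need to move.

\begin{theorem}\label{location}
Assume that $Z$ is normal or, more generally, a normal scale mixture satisfying (\ref{entire}). Let $\psi$ be faithful. Then, for every $\Sigma\in\mathcal P$, we have $E_\psi=E_c$ for all $\mu$ outside the zero set of a nonzero real-analytic function.
\end{theorem}
\begin{proof}
By Lemma \ref{hessian}, the function $F=(g_\psi\circ\Sigma^{1/2})*\kappa$ satisfies the hypotheses of Proposition \ref{rigidlocation}, and $N(F)=\Sigma^{-1/2}E_0^\perp=E_c^\perp$. Hence $\ker\nabla^2F(x)=E_c^\perp$ outside such a zero set. We conclude with (\ref{key2}).
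\end{proof}

\begin{remark}
For normal $X$ and the same values of $\mu$, SAVE is exhaustive too. Indeed, let $v$ be in the kernel of $\E[(\var(Z|Y)-I)^2]$. Then $\var(Z|Y)v=v$ a.s., and taking expectations gives $\E[v^TZ|Y]=0$. Hence $\E[ZZ^T|Y]v=v$. Since here $\lambda_\psi^*=\E[\psi(Y)]$, we obtain $v\perp E_\psi=E_c$.
\end{remark}

The eigenvalues in Theorem \ref{location} only depend on a $d$-dimensional problem. This gives a bound on the sample size that is linear in $p$. Below, $\|\cdot\|$ is the operator norm.

\begin{corollary}\label{sample}
Fix $d\ge1$, $\sigma>0$ and $\alpha\in(0,1)$. Let $\mathcal G$ be a set of functions $\R^d\to[-1,1]$, compact in the weak-$*$ topology of $L_\infty$, such that $N(g)=\{0\}$ for every $g\in\mathcal G$. There is a constant $C=C(\mathcal G,\sigma,\alpha)$ with the following property.

Let $p>d$, $|\psi|\le1$ and $g_\psi(x)=g(B^Tx)$, where $g\in\mathcal G$ and $B^TB=I_d$. Draw $\mu\sim\mathcal N(0,\sigma^2I_p)$, and then $n$ independent copies of $(X,Y)$ with $X\sim\mathcal N(\mu,I_p)$. Let $\widehat P$ be the projection on the $d$ eigenvectors with largest absolute eigenvalues of
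\[
\widehat M=\frac1n\sum_{i=1}^n\psi(Y_i)\left((X_i-\mu)(X_i-\mu)^T-I\right).
\]
If $\varepsilon\in(0,1)$ and $n\ge Cp/\varepsilon^2$, then $\|\widehat P-BB^T\|\le\varepsilon$ with probability at least $1-\alpha$.
\end{corollary}
\begin{proof}
Given $\mu$, the mean of $\widehat M$ is $M=B\,\nabla^2(g*\varphi)(B^T\mu)\,B^T$, where $\varphi$ is now the normal density on $\R^d$. Moreover $B^T\mu\sim\mathcal N(0,\sigma^2I_d)$. Let $s_g(x)$ be the smallest singular value of $\nabla^2(g*\varphi)(x)$. Lemma \ref{hessian} and Proposition \ref{rigidlocation} show that $s_g>0$ a.e.

There is $c>0$ such that $\P(s_g(B^T\mu)\le c)\le\alpha/2$ for all $g\in\mathcal G$. Otherwise we could find $g_j\to g$ in $\mathcal G$ and $c_j\to0$ with $\P(s_{g_j}(B^T\mu)\le c_j)>\alpha/2$. But weak-$*$ convergence implies $s_{g_j}\to s_g$ pointwise, so these probabilities tend to $0$.

For a unit vector $u$, the variable $\psi(Y)((u^TZ)^2-1)$ is sub-exponential with an absolute constant. We apply Bernstein's inequality on a $1/4$-net of the sphere with at most $9^p$ points [\citet[Sections 2.8 and 4.4]{vershynin2018}]. For $n\ge p$, it gives $\Delta=\|\widehat M-M\|\le C_\alpha\sqrt{p/n}$ with probability at least $1-\alpha/2$.

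Write $\widehat MU=U\Lambda$ and $\widehat P=UU^T$, where $\Lambda$ is the diagonal matrix of the $d$ selected eigenvalues, and let $Q=I-BB^T$. On the two events above, the diagonal entries of $\Lambda$ have modulus at least $c-\Delta$, and $QU\Lambda=Q(\widehat M-M)U$. Hence $\|\widehat P-BB^T\|=\|QU\|\le\Delta/(c-\Delta)\le\varepsilon$ when $C$ is large enough.
\end{proof}

By Theorem \ref{faithful}, every regression satisfies the hypothesis of the corollary with $\mathcal G$ a singleton, $\psi$ a multiple of some $\psi_s$, and $B$ a basis of the CS. For a uniform statement, one may take for $\mathcal G$ all $L$-Lipschitz functions bounded by $1$ such that $\E[(g(G+v)-g(G))^2]\ge c_0>0$ for every unit vector $v$.

\subsection{Every location and scatter}
When the distribution of $X$ is imposed, we move the test function instead. For $t\in\R^p$ and a function $w$ on $(0,\infty)$, define
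\[
L_t(\psi,w)=\E\left[ZZ^T\psi(Y)\,w(\|Z\|^2)\,e^{-\|Z-t\|^2/2}\right].
\]
Reweighting the predictor towards normality is an idea of \citet{cook1994}. The point of part (b) below is that a random weight does as well as the right one.

\begin{theorem}\label{local}
Let $\psi$ be faithful.
\begin{enumerate}
\item[(a)] Let $X$ have any a.e.\ positive density $q$. For almost every $t\in\R^p$,
\[
\spann\E\left[\psi(Y)\left((X-t)(X-t)^T-I\right)\varphi(X-t)/q(X)\right]=E_0.
\]
\item[(b)] Let $Z$ have any a.e.\ positive spherical density, let $(\mu,\Sigma)$ be arbitrary, and assume $d\le p-2$. Draw independently $t$ and $t'$ from a density on $\R^p$, and $c,\alpha_0,\alpha_1,\dots$ uniformly on $[0,1]$. Put $w(u)=\sum_{j\ge0}2^{-j}\alpha_je^{-ju}$. Then, almost surely, $(E_c+\R t)^\perp$ is a full eigenspace of $L_t(\psi+c,w)$, the same holds for $t'$, and
\[
E_c=(E_c+\R t)\cap(E_c+\R t').
\]
\end{enumerate}
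\end{theorem}
\begin{proof}
The matrix in (a) is $\nabla^2(g_\psi*\varphi)(t)$, so (a) follows from Lemma \ref{hessian} and Proposition \ref{rigidlocation}.

For (b), let $f$ be the generator, $g(z)=g_\psi(\mu+\Sigma^{1/2}z)+c$ and $F=g*\varphi$. As in (a), almost surely $t\notin E_c$ and $H=\nabla^2F(t)$ has column space $E_c$. Fix such a $t$ and let $V=E_c+\R t$. For any $w$, the matrix $L(w)=L_t(\psi+c,w)$ commutes with all orthogonal maps that fix $V$ pointwise. Hence it acts on $V^\perp$ as a scalar $\lambda(w)$ and leaves $V$ invariant. Let $R(w)$ be the restriction of $L(w)-\lambda(w)I$ to $V$. We must prove that $\det R(w)\ne0$.

Consider first $w_0=(2\pi)^{-p/2}/f$. With $F$ and $\nabla F$ evaluated at $t$,
\[
L(w_0)=\E[(t+G)(t+G)^Tg(t+G)]=FI+H+t\nabla F^T+\nabla Ft^T+Ftt^T.
\]
Since $\nabla F\in E_c$, we get $\lambda(w_0)=F$. Through the isomorphism $(e,s)\mapsto e+st$ from $E_c\times\R$ to $V$, the matrix $R(w_0)$ is congruent to
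\[
\begin{pmatrix}H|_{E_c}&\nabla F\\ \nabla F^T&F\end{pmatrix}.
\]
Only the last entry depends on $c$, and $H|_{E_c}$ is invertible. So $\det R(w_0)\ne0$ for all $c$ but at most one.

Let $\nu$ be the image of the finite measure $\|z\|^2e^{-\|z-t\|^2/2}f(\|z\|^2)\,\dd z$ under $z\mapsto\|z\|^2$. The map $R$ is linear and continuous on $L_1(\nu)$, and $w_0\in L_1(\nu)$. Polynomials in $e^{-u}$ are dense in $L_1(\nu)$, so one of them, of degree $J$ say, satisfies $\det R\ne0$. Given $(\alpha_j)_{j>J}$, the quantity $\det R(w)$ is a polynomial in $(\alpha_0,\dots,\alpha_J)$. Its homogeneous part of degree $d+1$ is $\det R(\sum_{j\le J}2^{-j}\alpha_je^{-ju})$, which is not identically zero. Hence $\det R(w)\ne0$ almost surely.

Finally, since $d\le p-2$, the vectors $Q_ct$ and $Q_ct'$ are almost surely linearly independent. This gives the last equality.
\end{proof}

\begin{remark}
The two matrices in (b) are expectations of bounded variables and do not involve $f$. If $p>2d+2$, then $(E_c+\R t)^\perp$ is the only eigenspace of dimension larger than $p/2$. The two matrices then determine both $d$ and $E_c$.
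\end{remark}

\section{Role of the assumptions}\label{s5}

One would like TF2 itself to be exhaustive for every distribution satisfying Assumption \ref{dcv}. This is false, and so are several weaker statements.

\subsection{Exceptional locations, ellipticity and analyticity}

\begin{proposition}\label{simple}
In each of the following cases, there is a regression with $d\ge1$ such that $E_\psi=\{0\}$ for every bounded $\psi$.
\begin{enumerate}
\item[(a)] $Z$ has any positive spherical density, $p\ge4$, $\mu=0$ and $\Sigma$ is arbitrary.
\item[(b)] $Z$ is a suitable nonspherical vector satisfying Assumption \ref{dcv}, $\Sigma=I$ and $\mu$ is arbitrary.
\item[(c)] $Z$ has a suitable smooth positive spherical density on $\R^3$, and $(\mu,\Sigma)$ is arbitrary in a neighborhood of $(0,I)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Take $Y=\operatorname{sign}(X_1X_2X_3)$. Each $g_\psi$ is a constant plus an odd function, so $M_\psi$ is a multiple of $I$.

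(b) Take $Z=(G_1,G_1G_2,\dots,G_1G_p)$ with $G\sim\mathcal N(0,I)$, and $Y=X_1$. Then $\E[Q_cZ|Z_1]=0$ and $\E[ZZ^T|Z_1]=Z_1^2I$. Thus Assumption \ref{dcv} holds, and $M_\psi$ is a multiple of $I$.

(c) Let the generator $f$ be constant on an interval $[0,b]$. The function
\[
K(u)=\int_{\R^2}(u^2-z_2^2)f(u^2+z_2^2+z_3^2)\,\dd z_2\dd z_3=\frac\pi2\int_{u^2}^\infty(3u^2-r)f(r)\,\dd r
\]
has integral $0$, and it is a polynomial of degree at most $4$ for $u^2\le b$. Choose a nonzero $g_0$ bounded by $1/2$, supported in $|u|\le\sqrt b/2$, and orthogonal to the polynomials of degree at most $4$. Let $Y$ be binary with $\P(Y=1|X)=1/2+g_0(X_1)$. Then $d=1$. By sphericity, the only possible nonzero eigenvalue of $M_\psi-\lambda_\psi^*I$ is proportional to $\int g_0(\mu_1+\Sigma_{11}^{1/2}u)K(u)\,\dd u$. This integral vanishes near $(0,I)$.
\end{proof}

\subsection{Moving the location is not always enough}
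Theorem \ref{location} does not extend to the class of Theorem \ref{main}.

\begin{proposition}\label{student}
Let $p\ge5$, and let $Z=SG$ with $\E S^4<\infty$. Assume that $\P(\varepsilon/2\le S\le\varepsilon)\ge e^{-C/\varepsilon^2}$ for some $C$ and all small $\varepsilon$. This holds for the Laplace law and for Student laws with more than $4$ degrees of freedom. Then there is a binary regression with $d=4$ such that, at $\Sigma=I$, we have $\dim E_\psi\le3$ for every $\mu$ and every $\psi$.
\end{proposition}
\begin{proof}
We identify $\R^4$ with the $2\times2$ matrices and put $F_0(A)=e_1^T(I+AA^T)^{-1}e_1$. With $u=(I+AA^T)^{-1}e_1$, its gradient is the matrix $-2u(A^Tu)^T$, which has determinant zero. Differentiating the identity $\det\nabla F_0=0$ shows that the cofactor matrix of $\nabla F_0$ lies in $\ker\nabla^2F_0$. As $\nabla F_0\ne0$ on a dense set, $\nabla^2F_0$ is singular everywhere.

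Yet $N(F_0)=\{0\}$. Indeed, if $V\in N(F_0)$, then $F_0(V)=F_0(0)=1$ forces the first row of $V$ to vanish. Let $v$ be its second row and $r=\|v\|^2$. On the matrix with rows $v$ and $sv$, the function $F_0$ equals $(1+s^2r)/(1+r+s^2r)$. This is constant in $s$ only if $r=0$.

Next, $F_0(A)$ is the first entry of the inverse of $\left(\begin{smallmatrix}I&A\\A^T&-I\end{smallmatrix}\right)$. For real $A$, the square of this symmetric matrix is at least $I$. By a Neumann series, $F_0$ is holomorphic and bounded by $2$ on $\|\operatorname{Im}A\|<1/2$. For $a>0$, the function $F(x)=F_0(x/(8a))$ is therefore holomorphic and bounded near the tube $\max_j|\operatorname{Im}x_j|\le a$. The residue theorem in each variable gives $F=h*\widetilde F$, where
\[
h(x)=\prod_{j=1}^4\frac1{2a}\sech\frac{\pi x_j}{2a},\qquad \widehat h(\xi)=\prod_{j=1}^4\sech(a\xi_j),\qquad\widetilde F(x)=\frac1{16}\sum_{\omega\in\{\pm1\}^4}F(x+ia\omega).
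\]
The function $\widetilde F$ is real and bounded.

Let $\kappa=\E[S^4\varphi_S]$ on $\R^4$, so that $\widehat\kappa(\xi)=\E[S^4e^{-S^2\|\xi\|^2/2}]$. The hypothesis with $\varepsilon=\|\xi\|^{-1/2}$ gives $\widehat\kappa(\xi)\ge c_1e^{-C_1\|\xi\|}$ for some $c_1,C_1>0$. Each derivative of $\widehat\kappa$ is bounded on $\|\xi\|\ge1$. Choose $a>6C_1$. Then the derivatives of order at most $5$ of $\widehat h/\widehat\kappa$ are integrable on $\|\xi\|\ge1$. On $\|\xi\|\le2$, the function $1/\widehat\kappa$ agrees with the Fourier transform of an integrable function. This is Wiener's lemma, valid on any compact set where the transform of an integrable function has no zero [\citet[Chapter 1]{reiter2000}]. With a smooth cutoff, we deduce that $\widehat h/\widehat\kappa=\widehat m$ for some real $m\in L_1(\R^4)$.

The function $g_0=m*\widetilde F$ is bounded and satisfies $g_0*\kappa=F$. Hence $N(g_0)=\{0\}$. Take $\P(Y=1|X)=1/2+c\,g_0(X_1,\dots,X_4)$ with $c>0$ small. Then $d=4$. By (\ref{key2}), the matrix $M_\psi-\lambda_\psi^*I$ is a multiple of $\nabla^2F(\mu_1,\dots,\mu_4)$, completed by zeros. Its rank is at most $3$.
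\end{proof}

\begin{remark}
The boundedness of $\psi$ also matters. Let $X\sim\mathcal N(\mu,I)$ and $Y=X_1\cos X_3+X_2\sin X_3$, a function that appears in \citet{sacksteder1960}. The CMS of $Y$ has dimension $3$. Gaussian smoothing multiplies this function by $e^{-1/2}$, and its Hessian has rank $2$. So the choice $\psi(y)=y$ misses a direction at every $\mu$, whereas a faithful $\psi$ succeeds at almost every $\mu$.
\end{remark}

\section{Concluding remarks}

In the usual elliptical families, no regression is out of reach of TF2. Each regression can only fail on a null set of locations and scatters. Outside the elliptical class, Proposition \ref{simple}(b) shows that Assumption \ref{dcv} is not enough, and the theorem of Portier and Delyon is not superseded there.

Two questions remain. First, the constant of Corollary \ref{sample} comes from a compactness argument. We have no explicit lower bound on the $d$-th singular value, which is necessarily small near the exceptional set. Such bounds are given for $d=1$ by \citet{cornacchia2025}. Secondly, we have not addressed efficiency. Minimizing the asymptotic variance over $\psi$, as Portier and Delyon do, presupposes an exhaustive $\psi$. Theorem \ref{main} provides one for almost every $(\mu,\Sigma)$, but it does not identify the best.

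\appendix
\section{Two rigidity results}

The straight lines and the nilpotent matrix that appear below are classical tools in the study of developable hypersurfaces; see \citet{hartman1959}, \citet{abe1972} and \citet{dajczer2019}. Proposition \ref{rigidlocation} adapts these tools to entire functions with a bounded Hessian. Proposition \ref{rigidscatter} is an analogue on the cone $\mathcal P$, where the symmetry of $T_\Sigma$ takes the place of complex analysis.

Let $H$ be a real-analytic map from a connected open subset $\mathcal O$ of a Euclidean space to the symmetric $p\times p$ matrices. Let $\mathcal U$ be the set where the rank of $H$ takes its maximal value $r$. Its complement is the zero set of a nonzero analytic function, namely the sum of the squared minors of order $r$. On $\mathcal U$, the orthogonal projection $\Pi$ on $\ker H$ is analytic. Part (a) of the next lemma is a differential form of the matrix lemma in the appendix of \citet{portier2011}.

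\begin{lemma}\label{proj}
The following statements hold.
\begin{enumerate}
\item[(a)] On $\mathcal U$, we have $\Pi\,\dd H\,\Pi=0$.
\item[(b)] If $\dd H[D]\,\Pi=0$ at a point of $\mathcal U$ for some direction $D$, then $\dd\Pi[D]=0$ at this point.
\item[(c)] If $\dd H\,\Pi=0$ on $\mathcal U$, there is a subspace $\mathcal K$ such that $\mathcal K\subset\ker H$ on $\mathcal O$, with equality on $\mathcal U$.
\end{enumerate}
\end{lemma}
\begin{proof}
From $H\Pi=0$ we get $\dd H\,\Pi+H\,\dd\Pi=0$. Multiplying on the left by $\Pi$ gives (a). In case (b), we have $H\,\dd\Pi[D]=0$, so that $\dd\Pi[D]=\Pi\,\dd\Pi[D]$. By symmetry, $\dd\Pi[D]=\Pi\,\dd\Pi[D]\,\Pi$, and this is zero because $\Pi^2=\Pi$. In case (c), $\Pi$ equals a constant $\Pi_0$ on a ball. By analyticity, $H\Pi_0=0$ on $\mathcal O$, and we take for $\mathcal K$ the range of $\Pi_0$.
\end{proof}

\begin{proposition}\label{rigidscatter}
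Let $\Phi$ be real-analytic on $\mathcal P$, with gradient $\Gamma$. Assume that the form $T_\Sigma(a,b,c,e)=\dd^2\Phi(\Sigma)[a\odot b,c\odot e]$ is symmetric in its four arguments and satisfies (\ref{bound}). Then there is a subspace $\mathcal K$ contained in every $\ker\Gamma(\Sigma)$, with equality outside the zero set of a nonzero real-analytic function.
\end{proposition}
\begin{proof}
We use the above notation with $H=\Gamma$. By Lemma \ref{proj}(a),
\begin{equation}\label{vv}
T_\Sigma(w,w,\cdot,\cdot)=0\qquad\text{for }\Sigma\in\mathcal U,\ w\in\ker\Gamma(\Sigma).
\end{equation}
By the symmetry of $T_\Sigma$, this also reads $\dd\Gamma(\Sigma)[ww^T]=0$.

Fix such $\Sigma$ and $w$, and solve $\dot\Lambda=\Pi(\Lambda)ww^T\Pi(\Lambda)$ for small times, starting from $\Lambda(0)=\Sigma$. Along the solution $\Gamma$ is constant, and hence so is $\Pi$. Thus $\Lambda(\tau)=\Sigma+\tau ww^T$. By analyticity in $\tau$,
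\begin{equation}\label{ray}
\Gamma(\Sigma+\tau ww^T)=\Gamma(\Sigma)\qquad\text{for all }\tau\ge0.
\end{equation}

Now fix $\Sigma_0\in\mathcal U$ and $v\in\ker\Gamma(\Sigma_0)$, and put $\Sigma_\tau=\Sigma_0+\tau vv^T$. We apply (\ref{ray}) with $w=\Pi(\Sigma)v$, and differentiate with respect to $\Sigma$ at $\Sigma_0$ in the direction $c\odot e$. With $b=\dd\Pi(\Sigma_0)[c\odot e]\,v$, we find
\[
\dd\Gamma(\Sigma_\tau)[c\odot e+2\tau\,v\odot b]=\dd\Gamma(\Sigma_0)[c\odot e].
\]
Multiplying by $a^T$ on the left and by $v$ on the right gives
\[
T_{\Sigma_\tau}(a,v,c,e)+2\tau\,T_{\Sigma_\tau}(a,v,v,b)=T_{\Sigma_0}(a,v,c,e).
\]
By (\ref{ray}), $\Sigma_\tau\in\mathcal U$ and $v\in\ker\Gamma(\Sigma_\tau)$. So the second term vanishes, by (\ref{vv}) and symmetry. Moreover $\Sigma_\tau^{-1}\le\Sigma_0^{-1}$ and $v^T\Sigma_\tau^{-1}v\le1/\tau$. By (\ref{bound}), the first term is therefore $O(\tau^{-1/2})$. Letting $\tau\to\infty$, we obtain $T_{\Sigma_0}(a,v,c,e)=0$ for all $a,c,e$. This means that $\dd\Gamma\,\Pi=0$ on $\mathcal U$, and Lemma \ref{proj}(c) completes the proof.
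\end{proof}

\begin{proposition}\label{rigidlocation}
Let $F:\R^p\to\R$ be the restriction of an entire function. Assume that $F$ and $\nabla^2F$ are bounded on $\R^p$. Then $\ker\nabla^2F(x)=N(F)$ outside the zero set of a nonzero real-analytic function.
\end{proposition}
\begin{proof}
We now take $H=\nabla^2F$. The third derivative of $F$ is symmetric, so Lemma \ref{proj}(a) gives $\dd H(x)[w]\,\Pi(x)=0$ for $x\in\mathcal U$ and $w\in\ker H(x)$. By Lemma \ref{proj}(b), $\Pi$ is constant along the solution of $\dot y=\Pi(y)w$ that starts at $x$. This solution is therefore $x+sw$. Hence $H(x+sw)\Pi(x)=0$ for small real $s$, and then for all $s\in\C$. In particular,
\begin{equation}\label{line}
\nabla F(x+sw)=\nabla F(x)\qquad\text{for all }s\in\C.
\end{equation}

Fix $x_0\in\mathcal U$ and $v\in\ker H(x_0)$. Put $H_s=H(x_0+sv)$ and $J=I-\Pi(x_0)$. The matrix $H_s$ is symmetric and $H_s\Pi(x_0)=0$, so that $H_s=JH_sJ$. We apply (\ref{line}) with $w=\Pi(x)v$ and differentiate at $x=x_0$. This gives $H_s(I+sD)=H_0$, where $D$ is the Jacobian matrix of $x\mapsto\Pi(x)v$ at $x_0$. With $A=JDJ$, we thus have
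\[
H_s(I+sA)=H_0\quad\text{on the range of }J,\qquad s\in\C.
\]
On this range $H_0$ is invertible. So $I+sA$ is invertible for every complex $s$, which means that $A$ is nilpotent. Then $H_s=H_0\sum_{j\ge0}(-sA)^j$ is a polynomial in $s$. It is bounded for real $s$, hence constant. We obtain $\dd H(x_0)[v]=0$, and by the symmetry of the third derivative, $\dd H\,\Pi=0$ on $\mathcal U$.

Let $\mathcal K$ be given by Lemma \ref{proj}(c). For $v\in\mathcal K$, the function $v^T\nabla F$ has zero gradient. It is therefore constant, and it is zero because $F$ is bounded. So $\mathcal K\subset N(F)$. The converse inclusion holds because $N(F)\subset\ker H(x)$ for every $x$.
\end{proof}

\end{document}
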